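# Fully discrete travelling waves without arithmetic or CFL conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schouten-Straatman and Hupkes constructed travelling waves for BDF discretisations of lattice reaction–diffusion systems when the number $M$ of time steps per lattice cell is a rational $p/q$ above a threshold depending on $q$ and on the lattice. We remove both dependences. Waves exist for every small time step and every large real $M$. Their speed is locally unique, and they are nonlinearly stable if the underlying wave is spectrally stable. For waves of a PDE, including the FitzHugh–Nagumo pulse, this holds for all small grid sizes and time steps, with no relation between the two. For analytic nonlinearities on a fixed lattice we also prove the expectation of Hupkes and Van Vleck that the phase dependence of the speed is exponentially small in $M$.

## 1. Introduction

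Fix $1\le k\le6$ and put
$$\beta(z)=\sum_{l=1}^k\frac{(1-z)^l}{l}=(1-z)\chi(z),\qquad \chi(1)=1 .$$
Let $\dot U=F(U)$ be a lattice equation on a grid of size $\varepsilon$. Its BDF discretisation of order $k$ with time step $h$ is
$$(DU)_n=F(U_n),\qquad D=h^{-1}\beta(E),\qquad (EU)_n=U_{n-1}.\tag{1.1}$$
For a profile $\Phi$ write $\Phi[\xi]=(\Phi(\xi+\varepsilon j))_{j\in\mathbb Z}$. A *wave of speed $c$* is a function $\Phi$ on $\Omega_c=\varepsilon\mathbb Z+ch\mathbb Z$ such that $U_n=\Phi[nch]$ solves (1.1). Put $M=\varepsilon/(ch)$.

### Previous results

* Chow, Mallet-Paret and Shen [CMS] treated the forward Euler scheme near a stable wave of a fixed lattice equation. They obtained fully discrete waves from an invariant curve and its circle map.
* For BDF schemes the strongest result I know is [SH, Theorem 2.1], which extends the scalar result of [HV]. It assumes exponentially decaying diffusive coupling, a sign condition on the reaction term, and spectral stability. For each fixed $q$ and each $M=p/q\ge M_*(q)$, it gives a family of waves with speeds $c_M(\theta,r)$, where $\theta$ is a phase and $r$ a parameter. The time step is an output of the construction. Irrational $M$, prescribed time steps and nonlinear stability are not covered.
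* In [HV, §5] (see also [SH, §2.4]) it is argued, but not proved, that $\partial_\theta c_M$ should be exponentially small in $M$.
* For the FitzHugh–Nagumo PDE, [SH1] gives stable lattice pulses for small $\varepsilon$. Together with [SH], this gives fully discrete pulses only for rational $M\ge M_*(q,\varepsilon)\gg1$, so that $h\ll\varepsilon$.

### What is new

1. We obtain waves for all small $h$ and all large real $M$, with a locally unique speed and nonlinear stability (Theorem 1). The existence thresholds in [SH] are independent of $q$ (Theorem 2).
2. For PDE waves the result is uniform as $(\varepsilon,h)\to(0,0)$. The condition $M\ge M_*(q,\varepsilon)\gg1$ becomes $M\ge C\varepsilon$ (Theorem 1).
3. The exponential smallness expected in [HV] holds, uniformly in $q$ (Theorem 3).
4. On a fixed lattice the coupling need only be summable and no sign conditions are needed. In both settings existence also holds for unstable hyperbolic waves.

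The reduction to a circle map follows [CMS] and the theory of discretised periodic orbits [Do, Be, LO]. The feedback equation for the phase is modelled on [KS]. Lemma 1 is of a type familiar from [Th, Ch. 10], and §8 uses the parameter trick of [An]. For exponentially small discretisation effects in other settings see [FS, Ma].

## 2. Results

Put $(SV)(j)=V(j+1)$, $\nabla=(S-1)/\varepsilon$ and $|V|_2^2=\varepsilon\sum_j|V(j)|^2$. In both settings below we are given a wave $\Phi_0:\mathbb R\to\mathbb R^d$ with speed $c_0>0$ and limits $P^\pm$ at $\pm\infty$. Negative speeds reduce to this case by reflection.

**Setting L (fixed lattice).** Here $\varepsilon=1$, $X=\ell^2(\mathbb Z;\mathbb R^d)$ with norm $|\cdot|=|\cdot|_2$, and
$$F(U)(j)=\sum_{m\in\mathbb Z}a_m\big(U(j+m)-U(j)\big)+G(U(j);r).$$
The $a_m$ are matrices with $\sum|a_m|<\infty$. The function $G$ is $C^l$ with $l\ge2$, and $G(P^\pm;r)=0$. For $r=\bar r$, the function $\Phi_0[c_0t]$ solves $\dot U=F(U)$, and $\Phi_0-P^\pm\in L^2(\mathbb R_\pm)$. Define $L:H^1\to L^2$ by
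$$LY=c_0Y'-\sum_m a_m\big(Y(\cdot+m)-Y\big)-DG(\Phi_0;\bar r)Y .$$
Put $\mathcal Z=2\pi ic_0\mathbb Z$ and $\nu=h^{\min(k,l)}+|r-\bar r|$.

**Setting P (PDE).** Here $U=(u,w)$, and $\Phi_0(x+c_0t)$ solves $U_t=(u_{xx},0)+G(U)$ with $G\in C^\infty$. The component $w$ may be absent. Writing $G_{ij}$ for the blocks of $DG$, we assume that the eigenvalues of $G_{22}(P^\pm)$ have negative real part. We discretise by
$$F(U)=AU+G(U),\qquad AU=\Big(\varepsilon^{-2}\sum_{m>0}\alpha_m(S^m+S^{-m}-2)u,\ 0\Big).$$
The $\alpha_m$ are diagonal matrices with
$$\sum m^4|\alpha_m|<\infty,\qquad \sum m^2\alpha_m=I,\qquad \sum\alpha_m(1-\cos mz)>0\quad(0<z<2\pi).$$
The space $X$ is $\ell^2$ with norm $|V|^2=|V|_2^2+|\nabla V|_2^2$. Define $L=c_0\partial-\operatorname{diag}(\partial^2,0)-DG(\Phi_0)$ on $H^2\times H^1$. Put $\mathcal Z=\{0\}$ and $\nu=h^k+\varepsilon^2$.

**Spectral assumption.** In both settings we assume that $L$ is Fredholm of index zero, with
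$$\ker L=\operatorname{span}\Phi_0',\qquad \ker L^*=\operatorname{span}\psi,\qquad \int\psi\cdot\Phi_0'=1,$$
and that $L+\lambda$ is invertible for $\lambda\in i\mathbb R\setminus\mathcal Z$. We call $\Phi_0$ *stable* if $L+\lambda$ is invertible for all $\lambda\notin\mathcal Z$ with $\operatorname{Re}\lambda\ge0$.

The hypotheses of [SH, Theorem 2.1] imply those of Setting L with a stable wave. The Fredholm property is [SH, Proposition 4.1] with $q=1$, and the decay is in [SH, §5.3].

Put $\Gamma(\theta)=\Phi_0[\theta]$ and $\mathcal X=\Gamma(0)+X$. A wave is *$\delta$-near* $\Phi_0$ if $\sup_{\xi\in\Omega_c}|\Phi[\xi]-\Gamma(\xi+\theta)|\le\delta$ for some $\theta$.

**Theorem 1.** There are $\sigma,\delta_*,C>0$ such that the following holds whenever $0<h\le\sigma$ and either $|r-\bar r|\le\sigma$ (Setting L) or $0<\varepsilon\le\sigma$ (Setting P).

**(a)** There are a $C^{1,1}$ curve $W:\mathbb R\to\mathcal X$ and an increasing $C^{1,1}$ diffeomorphism $f$ of $\mathbb R$ with
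$$W(x+\varepsilon)=SW(x),\qquad f(x+\varepsilon)=f(x)+\varepsilon,\qquad |W-\Gamma|\le C\nu .$$
The solutions $(U_n)_{n\in\mathbb Z}$ of (1.1) that stay within $\delta_*$ of $\Gamma(\mathbb R)$ are exactly the sequences $W(f^nx)$, $x\in\mathbb R$.

**(b)** There is exactly one speed $c$ for which a $\delta_*$-near wave exists, and $|c-c_0|\le C\nu$. There is such a wave with limits $P^\pm$ that is $C(\nu+\min(h,\varepsilon))$-near $\Phi_0$. If $M$ is irrational, this wave extends to a continuous profile $\Phi$ on $\mathbb R$, and every $\delta_*$-near wave is the restriction of a translate of $\Phi$.

**(c)** For every real $M\ge C\varepsilon$, the set $I_M$ of steps $h\in(0,\sigma]$ with $\varepsilon/(ch)=M$ is a nonempty compact interval. It is a single point if $M$ is irrational.

**(d)** Let $\Phi_0$ be stable, and let $U_0,\dots,U_{k-1}$ lie within $\delta_*$ of some $\Gamma(x)$. These values extend uniquely to a solution with $|U_n-U_{n-1}|\le\frac12$ for $n\ge k$. For some $x_\infty$,
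$$|U_n-W(f^nx_\infty)|\le Ce^{-nh/C}\max_{0\le m<k}|U_m-W(f^mx)|\qquad(n\ge0).$$
Moreover $|U_n-\Phi[nch]|\to0$ for some wave $\Phi$ of speed $c$.

For example, consider the FitzHugh–Nagumo system
$$u_t=u_{xx}+u(1-u)(u-r)-w,\qquad w_t=\rho(u-\gamma w).$$
For $0<r<\frac12$, small $\gamma>0$ and sufficiently small $\rho>0$, its fast pulse is stable in the above sense [Jo, Ya], and $G_{22}=-\rho\gamma$. So Theorem 1 gives exact fully discrete pulses for **all** $(\varepsilon,h)\in(0,\sigma]^2$.

Part (b) also shows that the multivalued relation $c(r)$ suggested by the computations in [SH, §2.4], made with time step $2$, does not occur near $\Phi_0$ for small steps.

In Setting L with $M=p/q$ in lowest terms, the wave equation is
$$cM\,(\beta(E)U)_n=F(U_n),\qquad U_n=\Phi[n/M],\qquad \Phi:p^{-1}\mathbb Z\to\mathbb R^d.\tag{2.1}$$

**Theorem 2.** In Setting L there are $M_*,\sigma_1,\delta_1>0$, **independent of $q$**, with the following property. For every rational $M=p/q\ge M_*$ there are continuous maps $c_M(\theta,r)\in\mathbb R$ and $\Phi_M(\theta,r)\in\ell^\infty(p^{-1}\mathbb Z)$, defined for $\theta\in\mathbb R$ and $|r-\bar r|\le\sigma_1$, that solve (2.1) with limits $P^\pm$. They satisfy
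$$\sum_{\xi\in p^{-1}\mathbb Z}\psi(\xi+\theta)\cdot\big(\Phi_M(\theta,r)(\xi)-\Phi_0(\xi+\theta)\big)=0,\tag{2.2}$$
$$c_M(\theta+\tfrac1p,r)=c_M(\theta,r),\qquad \Phi_M(\theta+\tfrac1p,r)=\Phi_M(\theta,r)(\cdot+\tfrac1p).\tag{2.3}$$
Every solution $(c,\Phi)$ of (2.1) with $\sup_{\xi\in p^{-1}\mathbb Z}|\Phi[\xi]-\Gamma(\xi+\theta)|\le\delta_1$ for some $\theta$ belongs to this family.

The last assertion implies the uniqueness clause of [SH, Theorem 2.1]; see the end of §7.

**Theorem 3.** If moreover $G$ is real analytic, then $M_*$, $\sigma_1$ and $C$ can be chosen, independently of $q$, so that
$$|c_M(\theta,r)-c_M(\tilde\theta,r)|\le Ce^{-M/C}|\theta-\tilde\theta|,\qquad |I_M|\le Cp^{-1}e^{-M/C}.$$

We claim no lower bound on $|I_M|$, and no regularity beyond continuity for the profiles with irrational $M$.

## 3. A common framework

Define the linear functional $\Psi(\theta)V=\varepsilon\sum_j\psi(\theta+\varepsilon j)\cdot V(j)$, and put $\Pi(\theta)=\Gamma'(\theta)\Psi(\theta)$. Then $FS=SF$, $\Gamma(\theta+\varepsilon)=S\Gamma(\theta)$ and $\Psi(\theta+\varepsilon)S=\Psi(\theta)$.

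In Setting L put $A=0$. In both settings $A$ is bounded, self-adjoint and nonpositive on $X$. Write
$$B(U)=F'(U)-A,\qquad \zeta=F(\Gamma)-c_0\Gamma',\qquad H_\lambda(\theta)=1-\lambda+B(\Gamma(\theta))-\Pi(\theta).$$

**Proposition 4.** There is a constant $K\ge1$ such that the following holds for all small $|r-\bar r|$, respectively all small $\varepsilon$.

* **(A1)** Within distance $1$ of $\Gamma(\mathbb R)$, the map $B$ is bounded by $K$ and is $K$-Lipschitz.
* **(A2)** The quantities $\Gamma',\Gamma'',\Gamma''',\Psi,\Psi',\Psi'',\Psi A$ and $A(\Gamma(\theta)-\Gamma(\tilde\theta))$ are bounded by $K$. Also
$$\min(1,|\theta-\tilde\theta|)\le K|\Gamma(\theta)-\Gamma(\tilde\theta)|.\tag{3.1}$$
* **(A3)** $|\zeta|+|\zeta'|+|\Psi\Gamma'-1|\le\mu$, where $\mu=K|r-\bar r|$, respectively $\mu=K\varepsilon$.
* **(A4)** For $\lambda=0$, and for all $\lambda\ge0$ if $\Phi_0$ is stable, the operator
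$$\mathcal L_\lambda=\partial_t+1-A-H_\lambda(c_0t):H^1(\mathbb R;X)\to L^2(\mathbb R;X)$$
is bijective, with $\|\mathcal L_\lambda^{-1}\|_{L^2\to L^2}\le K$.

### Proof of (A1)–(A3)

We use the sampling inequality $|Y[\theta]|_2\le C\|Y\|_{H^1}$, valid for $\varepsilon\le1$.

In Setting L, (A1) holds because $G\in C^2$. At $r=\bar r$ we have
$$c_0\Gamma'=F(\Gamma),\qquad c_0\Gamma''=F'(\Gamma)\Gamma',\qquad -c_0\Psi'=\Psi F'(\Gamma).\tag{3.2}$$
These give the derivative bounds, and bound $\Gamma^{(l+1)}$. They also show that $\Psi\Gamma'$ is constant. Its integral over $[0,1]$ is $1$, so $\Psi\Gamma'=1$. Since $\partial_rG(P^\pm;r)=0$ and $\Phi_0-P^\pm\in H^1(\mathbb R_\pm)$, we have $|\partial_rF|\le C$ near $\Gamma(\mathbb R)$. Together with $\|\partial_rF'\|\le C$, this gives (A3).

In Setting P, the equations for $\Phi_0'$ and $\psi$ show that both lie in every $H^m$. The Sobolev and product inequalities in $X$ hold uniformly in $\varepsilon$, which gives (A1). Taylor's formula gives $\zeta,\zeta'=O(\varepsilon^2)$ and bounds $A\Gamma$ and $\Psi A$. The Riemann sum $\Psi\Gamma'$ equals $1+O(\varepsilon)$.

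In both settings, (3.1) follows from $\Psi\Gamma'\approx1$ when $|\theta-\tilde\theta|$ is at most a small fixed $s_0$. It remains to bound $|\Gamma(\theta+s)-\Gamma(\theta)|$ below for $|s|\ge s_0$ and $\theta\in[0,\varepsilon]$.

In Setting L, failure of such a bound would give, by compactness, either $\Gamma(\theta+s)=\Gamma(\theta)$ with $s\neq0$, or $\Gamma(\theta)\equiv P^\pm$. By uniqueness for (3.2), $\Phi_0$ would be periodic or constant, which is impossible.

In Setting P, the quantity is at least $C^{-1}\|\Phi_0(\cdot+s)-\Phi_0\|_\infty-C\varepsilon$. This is bounded below because $\Phi_0$ is nonconstant and has limits at $\pm\infty$.

### Proof of (A4) in Setting L

In either setting, large $\lambda$ is handled by a Neumann series, since $\|(\partial_t+\lambda-A)^{-1}\|\le1/\lambda$. So let $\lambda$ range over a compact set. By perturbation we may take $r=\bar r$.

Use $\theta=c_0t$ as variable and put $\mathcal A=c_0\partial_\theta-F'(\Gamma)$, so that $\mathcal L_\lambda=\mathcal A+\lambda+\Pi$. By (3.2), the projection $\Pi$ commutes with $\mathcal A$. On functions $a(\theta)\Gamma'(\theta)$, the operator $\mathcal L_\lambda$ acts as $c_0\partial_\theta+1+\lambda$, which is invertible. It remains to solve $(\mathcal A+\lambda)V=g$ in $\ker\Pi$ when $\Psi g\equiv0$.

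The transform
$$\hat V(\kappa,\xi)=\sum_je^{-i\kappa(\xi-j)}V(\xi-j)(j),\qquad|\kappa|\le\pi,$$
is unitary onto $L^2\big([-\pi,\pi],\frac{d\kappa}{2\pi};L^2(\mathbb R)\big)$. Direct substitution gives
$$\widehat{\mathcal AV}(\kappa,\cdot)=(L+ic_0\kappa)\hat V(\kappa,\cdot),\qquad \int\psi\cdot\hat g(\kappa,\xi)\,d\xi=\int e^{-i\kappa\theta}\Psi(\theta)g(\theta)\,d\theta=0 .$$
On $\psi^\perp$ the operators $L+\lambda+ic_0\kappa$ are invertible, including at $\lambda=\kappa=0$. Their inverses are uniformly bounded by compactness.

This gives a solution $V\in H^1$ with $\|V\|\le C\|g\|$. It is unique because $L+\lambda+ic_0\kappa$ is injective for $\kappa\ne0$. Finally, $a=\Psi V\in L^2$ solves $c_0a'+\lambda a=0$, so $a=0$.

### Proof of (A4) in Setting P

Here $\|\cdot\|$ is the space-time $L^2$ norm, formed with $|\cdot|_2$ on the lattice.

*Step 1: the continuum operator.* Let $\Pi^0=\Phi_0'\langle\psi,\cdot\rangle$. We claim that $L+\Pi^0+\lambda+iy$ has an inverse bounded uniformly in $y\in\mathbb R$. The projection $\Pi^0$ commutes with $L$ and only moves the eigenvalue $0$ to $1$. So by the spectral assumption it suffices to treat $L+\lambda+iy$ for large $|y|$.

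The inverse of its $uu$-block tends to zero as $|y|\to\infty$, because $\inf_\kappa|\kappa^2+i(c_0\kappa+y)|\to\infty$. Its $ww$-block is conjugate, by $e^{iy\xi/c_0}$, to
$$c_0\partial-G_{22}(\Phi_0)+\lambda.\tag{3.3}$$
This operator is invertible, since the assumption on $G_{22}(P^\pm)$ makes the corresponding ODE uniformly exponentially stable. Block elimination proves the claim.

Let $H^0$ be $1-\lambda+DG(\Phi_0)-\Pi^0$, translated by $c_0t$. Let $\mathcal R^0=(\partial_t+1-\operatorname{diag}(\partial_x^2,0))^{-1}$. Pass to the moving frame and take the Fourier transform in $t$. The claim shows that $I-\mathcal R^0H^0$ is boundedly invertible on $L^2(\mathbb R^2)$, its inverse being $I+(L+\Pi^0+\lambda+iy)^{-1}H^0$ on each fibre.

*Step 2: consistency.* Let $J:(\ell^2,|\cdot|_2)\to L^2(\mathbb R)$ be the isometry given by band-limited interpolation, and let $\mathcal R=(\partial_t+1-A)^{-1}$. For $|\kappa|\le\pi/\varepsilon$, each diagonal entry $a(\kappa)$ of the symbol of $-A$ on $u$ satisfies $a\ge\kappa^2/C$ and $|a-\kappa^2|\le C\varepsilon^2\kappa^4$. Hence $\|J\mathcal R-\mathcal R^0J\|\le C\varepsilon^2$.

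Also, $JV$ differs from the piecewise constant interpolant $J_0V$ by at most $C\varepsilon|\nabla V|_2$ in $L^2$, and $J_0H_\lambda-H^0J_0=O(\varepsilon)$. Therefore
$$\|(J\mathcal RH_\lambda-\mathcal R^0H^0J)V\|\le C\varepsilon(\|V\|+\|\nabla V\|).\tag{3.4}$$

*Step 3: an a priori bound.* Let $\mathcal L_\lambda V=g$, with $V=(u,w)$ and $g=(g_1,g_2)$. From $V=\mathcal R(H_\lambda V+g)$ we get $\|\nabla u\|\le C(\|V\|+\|g\|)$.

The operator $\mathcal W=\partial_t-G_{22}(\Gamma(c_0t))+\lambda$ acts at each site as a translate of (3.3). So $\mathcal W^{-1}$ is uniformly bounded, and so is the commutator $[\nabla,\mathcal W]$. Put $\tilde V=(u,\tilde w)$ with $\tilde w=w-\mathcal W^{-1}g_2$. Then $\mathcal W\tilde w=G_{21}u-(\Pi V)_2$, and consequently
$$\|V-\tilde V\|+\|\mathcal L_\lambda\tilde V\|\le C\|g\|,\qquad\|\nabla\tilde V\|\le C(\|V\|+\|g\|).$$
Step 1 and (3.4) give
$$\|\tilde V\|\le C\|(I-\mathcal R^0H^0)J\tilde V\|\le C\|g\|+C\varepsilon\|V\|.$$
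Thus $\|V\|\le C\|g\|$ for small $\varepsilon$.

The same argument applies to $\mathcal L_\lambda^*=-\partial_t+1-A-H_\lambda^*$. Indeed, $\mathcal W^*$ is invertible, and so is $I-\mathcal R^{0*}H^{0*}=(I-H^0\mathcal R^0)^*$. Hence $\mathcal L_\lambda$ is bijective.

Finally, $\mathcal L_\lambda\nabla V=\nabla g+[\nabla,H_\lambda]V$, and this commutator is uniformly bounded in $|\cdot|_2$. This gives the bound in the norm of $X$. ∎

## 4. Linear theory for the scheme

From now on, $C$ and the constants in $O(\cdot)$ are independent of $h,\varepsilon,r,M,\delta$ and $\|A\|$. We fix a small $\eta>0$ in Lemma 2, and then a sufficiently small $\delta>0$. We assume
$$h\le\tfrac13,\qquad \mu+h\log(1/h)\le\delta^2 .$$
For sequences put $\|V\|_\gamma=\sup_ne^{-\gamma h|n|}|V_n|$.

We use two standard facts about BDF methods with $k\le6$ [HW, Ch. V]. The polynomial $\chi$ has no zero in $|z|\le1$. By $A(\alpha)$-stability, neither has $\beta+s$ for any $s>0$.

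**Lemma 1.** The operator $D+1-A$ has the inverse $R=h\sum_{n\ge0}R_nE^n$, where
$$\|R_n\|+\|hAR_n\|\le Ce^{-nh/2},\qquad\|R_n-e^{nh(A-1)}\|\le\frac{Ce^{-nh/2}}{n+1}.\tag{4.1}$$
In the norms $\|\cdot\|_\gamma$ with $0\le\gamma\le\frac14$, we have $\|R\|\le C$ and $\|R(1-E)\|\le C\delta^2$.

*Proof.* Write $(\beta(z)+s)^{-1}=\sum\rho_n(s)z^n$, so that $R_n=\rho_n(h(1-A))$. Choose $s_0>0$ small and then $z_0>1$ close to $1$.

For $0<s\le s_0$, the polynomial $\beta+s$ has a simple zero $z(s)=1+s+O(s^2)$. Its other zeros stay outside a fixed disc of radius greater than $1$. The residue theorem gives
$$\rho_n(s)=(1+O(s))\,z(s)^{-n}+O(z_0^{-n}).$$
For $s\ge s_0$ we have $|\beta+s|\ge(1+s)/C$ on $|z|\le z_0$, so $(1+s)|\rho_n(s)|\le Cz_0^{-n}$. Since $(s+ns^2)e^{-ns/4}\le C/(n+1)$ for $s\le s_0$, in both cases
$$(1+s)|\rho_n(s)|\le C(e^{-ns/2}+z_0^{-n}),\qquad|\rho_n(s)-e^{-ns}|\le C\Big(\frac{e^{-ns/2}}{n+1}+z_0^{-n}\Big).\tag{4.2}$$
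The spectral theorem gives (4.1), and also
$$\|\partial_te^{t(A-1)}\|\le Ct^{-1}e^{-t/2}.\tag{4.3}$$
Hence $\|R_n-R_{n-1}\|\le Ce^{-nh/2}/(n+1)$. Summing gives $\|R(1-E)\|\le Ch\log(1/h)$. ∎

A *phase* is a real sequence $(\theta_n)_{n\in\mathbb Z}$ whose velocities $\omega_n=(\theta_{n+1}-\theta_n)/h$ satisfy $|\omega_n-c_0|\le K\delta$. Put $T_\theta V=R[(H_0(\theta_n)V_n)_n]$. An operator is *causal* if, for each $m$, it preserves the sequences that vanish for $n<m$.

**Lemma 2.** There is $\eta\in(0,\frac1{12}]$ such that, for every phase and every $0\le\gamma\le2\eta$, the operator $I-T_\theta$ is invertible in $\|\cdot\|_\gamma$ with inverse bounded by $C$. The inverses for different $\gamma$ agree. If $\Phi_0$ is stable, the inverse is causal.

*Proof.* Let $T=(\partial_t+1-A)^{-1}H_0(c_0\,\cdot)$ on $L^2(\mathbb R;X)$. Its kernel is $1_{s<t}\,e^{(t-s)(A-1)}H_0(c_0s)$. By (A4), $(I-T)^{-1}=I+\mathcal L_0^{-1}H_0$ is bounded by $C$.

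The intervals $\mathcal I_n=[\theta_n/c_0,\theta_{n+1}/c_0)$ partition $\mathbb R$ and have length $h(1+O(\delta))$. Let $T^\sharp$ have kernel $h|\mathcal I_m|^{-1}R_{n-m}H_0(\theta_m)$ on $\mathcal I_n\times\mathcal I_m$ for $n\ge m$, and kernel zero for $n<m$. By (4.1) and (4.3), on $\mathcal I_{m+i}\times\mathcal I_m$ with $i\ge0$ the two kernels differ by at most
$$Ce^{-ih/6}\big(\delta+(i+1)^{-1}\big).$$
Schur's test gives $\|T-T^\sharp\|\le C\delta$, so $I-T^\sharp$ is invertible. The range of $T^\sharp$ consists of step functions, and on these it acts as $T_\theta$. Hence $I-T_\theta$ is invertible on $\ell^2(\mathbb Z;X)$, with inverse bounded by $C$.

Conjugation by the weight $e^{-3\eta h|n-m|}$ changes $T_\theta$ by $O(\eta)$, uniformly in $m$. Fix $\eta$ so small that invertibility persists in these weighted $\ell^2$ spaces. They coincide as sets for all $m$. If $V=g+T_\theta V$ in this space, then (4.1) and the Cauchy–Schwarz inequality give
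$$|V_m|\le|g_m|+C\Big(h\sum_ne^{-6\eta h|n-m|}|g_n|^2\Big)^{1/2}\le Ce^{\gamma h|m|}\|g\|_\gamma .$$
This proves the first two claims.

In the stable case, the same proof inverts $I-T_\theta+\lambda R$ on $\ell^2$ for $\lambda$ in any fixed interval $[0,\lambda_1]$. This operator equals $R(D+1+\lambda-A-H_0)$. By (4.2), $D+1+\lambda_1-A$ has a causal inverse of norm at most $C(\lambda_1^{-1}+h)$. So for large $\lambda_1$, a Neumann series gives a causal inverse at $\lambda=\lambda_1$.

The set of $\lambda\in[0,\lambda_1]$ with causal inverse is closed by continuity and open by Neumann series. It therefore contains $0$. Causality extends to the weighted $\ell^2$ space by density. ∎

## 5. The invariant curve

A *pair* $(\theta,V)$ consists of a phase and a sequence with $\|V\|_0\le\delta$. Pairs form a convex set. Put $U_n=\Gamma(\theta_n)+V_n$, and define the *defects*
$$e_n=(DU)_n-F(U_n),\qquad b_n=\omega_n-c_0-\Psi(\theta_n)V_n .$$
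The pair is *exact* if $e=0$ and $b=0$.

Let $\Lambda=E\chi(E)$. Then $DU=\Lambda[(U_{n+1}-U_n)/h]$, and $1-\Lambda$ is divisible by $1-E$. Therefore
$$D\Gamma(\theta)=c_0\Gamma'(\theta)+\Lambda[(\omega-c_0)\Gamma'(\theta)]+Z,$$
where
$$Z=\Lambda\Big[\omega\int_0^1\big(\Gamma'(\theta+sh\omega)-\Gamma'(\theta)\big)ds\Big]+c_0(\Lambda-1)\Gamma'(\theta).$$
By (A2), $Z_n/h$ is a sum of uniformly bounded and uniformly Lipschitz functions of $(\theta_{n-i},\omega_{n-i})$, $1\le i\le k$. Next,
$$F(U)=c_0\Gamma'+\zeta+(A+B(\Gamma))V+N,\qquad N=\int_0^1\big(B(\Gamma+sV)-B(\Gamma)\big)V\,ds .$$
By (A1), $N=O(\delta^2)$, and $N$ is $C\delta$-Lipschitz in $(\theta_n,V_n)$. Subtracting the two expansions and applying $R$ gives, for every pair,
$$(I-T_\theta)V=Q(\theta,V)+R\big(e-\Lambda[b\,\Gamma'(\theta)]\big),\tag{5.1}$$
where
$$Q=R(N+\zeta-Z)+R(1-\Lambda)[\Pi(\theta)V].$$

For $\|g\|_0\le\delta^2$ put $\mathcal M_g(\theta,V)=(I-T_\theta)^{-1}(Q(\theta,V)+g)$. Write $\Delta$ for differences between two pairs, and let $\gamma\in\{\eta,2\eta\}$. Lemmas 1 and 2 give
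$$\|\mathcal M_g\|_0\le C\delta^2,\qquad\|\Delta\mathcal M_g\|_\gamma\le C\delta\big(\|\Delta V\|_\gamma+\|\Delta\theta\|_\gamma+\|\Delta\omega\|_\gamma\big).\tag{5.2}$$
For the second bound we used the resolvent identity and $\|(T_\theta-T_{\tilde\theta})Y\|_\gamma\le C\|Y\|_0\|\Delta\theta\|_\gamma$.

Also $|\Delta\omega_n|\le K|\Delta V_n|+K\delta|\Delta\theta_n|+|\Delta b_n|$, and summation gives $\|\Delta\theta\|_\gamma\le|\Delta\theta_0|+C\|\Delta\omega\|_\gamma$. These norms are finite, since phases grow at most linearly. For small $\delta$ we conclude that
$$\|\Delta\theta\|_\gamma+\|\Delta\omega\|_\gamma\le C\big(|\Delta\theta_0|+\|\Delta V\|_\gamma+\|\Delta b\|_\gamma\big).\tag{5.3}$$

**Lemma 3.**

(a) Let $x\in\mathbb R$, and let $e$ be bounded with $\|Re\|_0\le\delta^2$. There is a unique pair with $\theta_0=x$ and defects $(e,0)$. It has $\|V\|_0\le C\delta^2$. If $\Phi_0$ is stable, its restriction to $n<0$ depends only on $x$ and $(e_n)_{n<0}$.

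(b) Compare an exact pair with a pair $(\tilde\theta,\tilde V)$ that has defects $(e,b)$. Put $g=R(e-\Lambda[b\,\Gamma'(\tilde\theta)])$. For $\gamma\in\{\eta,2\eta\}$,
$$\|\Delta V\|_\gamma\le C\delta(|\Delta\theta_0|+\|b\|_\gamma)+C\|g\|_\gamma,\qquad\|\Delta\theta\|_\gamma\le C(|\Delta\theta_0|+\|b\|_\gamma+\|g\|_\gamma).$$

*Proof.* Let $\|V\|_0\le\delta$. Each map $y\mapsto y+h(c_0+\Psi(y)V_n)$ is a bijection of $\mathbb R$. So the conditions $\theta_0=x$ and $b=0$ determine a phase $\theta(x,V)$.

The set $\{\|V\|_0\le\delta\}$ is complete in $\|\cdot\|_\eta$. By (5.2) and (5.3), $V\mapsto\mathcal M_{Re}(\theta(x,V),V)$ is a contraction of this set. By (5.1), its fixed point is the required pair.

In the stable case, causality and the resolvent identity show that the values of this map for $n<0$ depend only on $x$ and on $V_n,e_n$ with $n<0$. Iterating from $V=0$ proves the last claim of (a).

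Part (b) follows from (5.1)–(5.3) by absorbing the term $C\delta\|\Delta V\|_\gamma$. ∎

Take the exact pair with $\theta_0=x$, and define
$$v(x)=V_0,\qquad W=\Gamma+v,\qquad f(x)=x+h\big(c_0+\Psi(x)v(x)\big).$$
By uniqueness, $\theta_n=f^nx$ and $V_n=v(f^nx)$. Likewise $v(x+\varepsilon)=Sv(x)$ and $f(x+\varepsilon)=f(x)+\varepsilon$.

**Lemma 4.**

(a) $|v|\le C\nu$, $\ |f(x)-x-c_0h|\le Ch\nu$, $\ \operatorname{Lip}v\le C\delta$ and $\operatorname{Lip}(f-\mathrm{id})\le C\delta h$. The curve $W$ is injective.

(b) The maps $v$ and $f$ are $C^{1,1}$, with $\operatorname{Lip}v'+\operatorname{Lip}f'\le C(h^{-1}+\|A\|)$.

(c) The map $v$ is Lipschitz in $r$, and $|v_h-v_{\tilde h}|\le C\delta|\log(\tilde h/h)|$. Consequently the difference quotients of $h\mapsto f_h(x)$ lie in $[c_0/2,2c_0]$.

*Proof.* (a) The pair $(x+nc_0h,0)$ has $b=0$, and $e=O(\nu)$ because the method has order $k$. Apply Lemma 3(b) to this pair, and then to two exact pairs. Injectivity of $W$ follows from (3.1) and the bounds on $v$.

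(b) The exact pairs through $x\pm s$ differ by $O(s)$ in $\|\cdot\|_\eta$. The defects $e_n,b_n$ are functions of $(\theta_m,V_m)_{n-k\le m\le n+1}$ whose derivatives have Lipschitz constant $C_1=C(h^{-1}+\|A\|)$. So the midpoint of the two pairs has $\theta_0=x$ and $\|e\|_{2\eta}+\|b\|_{2\eta}\le CC_1s^2$. Lemma 3(b) gives
$$|v(x+s)+v(x-s)-2v(x)|\le CC_1s^2 .$$
Every mollification of $v$ therefore has second derivative bounded by $CC_1$. This proves (b).

(c) Changing $r$ produces a defect $e=O(|\Delta r|)$, so Lemma 3(b) gives the first claim.

Now let $\tilde h=(1+t)h$ with $|t|\le\delta^2$. Take an exact pair for the step $\tilde h$, with velocities $\tilde\omega=c_0+O(\delta^2)$. It is also a pair for the step $h$, with defects $b=t\tilde\omega$ and
$$e=t\,\Lambda\big[(\tilde U_{n+1}-\tilde U_n)/\tilde h\big]=\Lambda[b\,\Gamma'(\tilde\theta)]+O(\delta|t|).$$
The last equality uses $\operatorname{Lip}v_{\tilde h}\le C\delta$. Lemma 3(b) gives $|v_h-v_{\tilde h}|\le C\delta|t|$, and subdividing the interval between two steps gives the general bound. Hence $\partial_hf_h=c_0+O(\delta)$ almost everywhere. ∎

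**Lemma 5.** Suppose that $\operatorname{dist}(U_n,\Gamma(\mathbb R))\le\delta^2$ and $|(DU)_n-F(U_n)|\le\delta^2$ for all $n\in\mathbb Z$. Then $U=\Gamma(\theta)+V$ for a pair with $b=0$.

*Proof.* Put $\pi_n(y)=\Psi(y)(U_n-\Gamma(y))$. By (A2) and (A3), $\pi_n$ has a zero $y_n$ with $|U_n-\Gamma(y_n)|\le C\delta^2$, and
$$\pi_n'(y)=-1+O(\delta^2+|y-y_n|).$$
Write $1/\chi(z)=\sum_{i\ge0}\tau_iz^i$. The $\tau_i$ decay geometrically and sum to $1$. The entries of $U$ are uniformly bounded, so we may apply $\chi(E)^{-1}$ to obtain
$$U_n-U_{n-1}=h\sum_i\tau_i\Big(c_0\Gamma'(y_{n-i})+A\big(U_{n-i}-\Gamma(y_{n-i})\big)+O(\delta^2)\Big).\tag{5.4}$$

Take the inner product with $Y=\Gamma(y_n)-\Gamma(y_{n-1})$ and use $|AY|\le K$. This gives $|Y|^2\le C\delta^2|Y|+C\delta^4$. By (3.1), $|y_n-y_{n-1}|\le C\delta^2$. Consequently
$$\Psi(y_{n-1})(U_n-U_{n-1})=\pi_n(y_{n-1})=(1+O(\delta^2))(y_n-y_{n-1}).$$
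Insert (5.4) and use $\|\Psi A\|\le K$. This first gives $y_n-y_{n-1}=O(h)$ for all $n$. Then $\Psi(y_{n-1})\Gamma'(y_{n-i})=1+O(\mu+h|i-1|)$, and so
$$y_n-y_{n-1}=h(c_0+O(\delta^2)).$$

Let $s=C'\delta^2$ with $C'$ a large constant. If $|y-y_n|\le s$, then
$$|y+h(c_0+\pi_n(y))-y_{n+1}|\le(1-h/2)s+Ch\delta^2\le s .$$
By compactness there is a bi-infinite sequence with $|\theta_n-y_n|\le s$ and $\theta_{n+1}=\theta_n+h(c_0+\pi_n(\theta_n))$. Put $V_n=U_n-\Gamma(\theta_n)$, which is $O(\delta^2)$. ∎

## 6. Proof of Theorem 1

Put $\delta_*=\delta^3$, and take $\sigma$ so small that $C(\nu+h)\le\delta_*$ for the constants $C$ occurring below.

We use the following facts about lifts of orientation-preserving circle homeomorphisms [KH, Chs. 11–12].

* The rotation number is continuous and monotone in the lift.
* In a strictly increasing family, each irrational rotation number is taken at most once.
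* If the rotation number is rational, there are periodic orbits. They are ordered like those of the rotation, and every orbit is asymptotic to one of them.
* (Denjoy) A $C^1$ diffeomorphism with irrational rotation number, whose derivative has bounded variation, is topologically conjugate to the rotation.

**(a)** This follows from Lemmas 3, 4 and 5.

**(b)** Define $c$ by $ch=\lim_nf^n(x)/n$. Lemma 4(a) gives $|c-c_0|\le C\nu$. On $\mathbb R/\varepsilon\mathbb Z$, the map $f$ has rotation number $1/M$. There is an increasing function $\varphi$ with
$$\varphi(\xi+\varepsilon)=\varphi(\xi)+\varepsilon,\qquad\varphi(\xi+ch)=f(\varphi(\xi)).$$
For rational $M$, it is defined on $\Omega_c$ by a periodic orbit. For irrational $M$, it is a homeomorphism of $\mathbb R$, by Lemma 4(b) and Denjoy's theorem.

Put $\Phi(\xi)=W(\varphi(\xi))(0)$. Then $\Phi[\xi]=W(\varphi(\xi))$, so $\Phi$ is a wave. It has limits $P^\pm$, because the compact set $v([0,\varepsilon])\subset\ell^2$ has uniformly small tails.

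By monotonicity, the $\varepsilon$-periodic function $\varphi(\xi)-\xi-\varphi(0)$ is bounded by $\varepsilon$. For $0\le\xi<\varepsilon$, choose $n$ with $nch\le\xi<(n+1)ch$. Then $\varphi(\xi)$ lies between $f^n\varphi(0)$ and $f^{n+1}\varphi(0)$, and $f^n\varphi(0)=\varphi(0)+nch+O(nh\nu)$. Hence
$$|\varphi(\xi)-\xi-\varphi(0)|\le C(\nu+\min(h,\varepsilon)).\tag{6.1}$$
This gives the stated nearness.

Let $\tilde\Phi$ be any $\delta_*$-near wave, with speed $\tilde c$. By (a), $\tilde\Phi[n\tilde ch]=W(f^nx)$ for some $x$. By (3.1), $f^nx-n\tilde ch$ is bounded, so $\tilde c=c$. If $M$ is irrational, it follows that $\tilde\Phi=\Phi(\cdot+\varphi^{-1}(x))$ on $\Omega_c$.

**(c)** By Lemma 4(c), the family $f_h$ is continuous and strictly increasing in $h$. Its rotation number lies between $c_0h/(2\varepsilon)$ and $2c_0h/\varepsilon$. The facts listed above give the claim for $M\ge2\varepsilon/(c_0\sigma)$.

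**(d)** Put $d_0=\max_{0\le m<k}|U_m-W(f^mx)|$, so that $d_0\le2\delta^3$. Extend the starting values by $U_n=W(f^nx)$ for $n<0$. Let $e_n=(DU)_n-F(U_n)$ for $0\le n<k$, and let $e_n=0$ otherwise.

Each $he_n$ has the form $Y_1+hAY_2$ with $|Y_1|+|Y_2|\le Cd_0$. By (4.1), $(Re)_n$ vanishes for $n<0$ and is bounded by $Cd_0e^{-nh/2}$ for $n\ge0$. Lemma 3(a) gives a pair $(\theta,V)$ with $\theta_0=x$ and defects $(e,0)$, such that $\Gamma(\theta_n)+V_n=U_n$ for $n<0$.

The map $U\mapsto\beta(0)U-hF(U)$ is injective on each ball lying within distance $1$ of $\Gamma(\mathbb R)$. This holds because $\beta(0)\ge1$, $A\le0$ and $h\|B\|<1$. By induction, $\Gamma(\theta_n)+V_n=U_n$ also for $0\le n<k$. For $n\ge k$ this sequence is the unique continuation described in the theorem.

Apply Lemma 3(b), with the time origin moved to $n\ge0$, to this pair and the exact pair through $\theta_n$. We obtain
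$$|V_n-v(\theta_n)|\le Cd_0e^{-\eta hn},\qquad\text{and hence}\qquad|\theta_{n+1}-f(\theta_n)|\le Chd_0e^{-\eta hn}.$$
For small $\delta$ we have $\operatorname{Lip}f^{-1}\le e^{\eta h/2}$. Therefore $x_\infty=\lim_mf^{-m}\theta_m$ exists, and
$$|\theta_n-f^nx_\infty|\le Chd_0\sum_{m\ge n}e^{\eta h(m+1-n)/2}e^{-\eta hm}\le Cd_0e^{-\eta hn}.$$
This proves the estimate.

For irrational $M$, the sequence $W(f^nx_\infty)$ is itself a wave. For rational $M$, the orbit $f^nx_\infty$ is asymptotic to a lifted periodic orbit, which defines a wave. ∎

## 7. Proof of Theorem 2

Let $\varepsilon=1$, and let $M=p/q$ be large. Write $\langle a_i\rangle=p^{-1}\sum_{i=0}^{p-1}a_i$.

**Periodic orbits.** By Lemma 4, for each $x$ there is a unique $h(x)\in(0,\sigma]$ with $f_{h(x)}^p(x)=x+q$. It is continuous in $(x,r)$ and comparable to $1/M$. For $i=nq+jp$ put
$$x_i=X_i(x)=f_{h(x)}^n(x)+j .$$
Then $x_{i+p}=x_i+1$ and $x_{i+q}=f_{h(x)}(x_i)$. By (6.1), $|x_i-x-i/p|\le\delta$. As in §6, the formula $\Phi^x[i/p]=W_{h(x)}(x_i)$ defines a solution of (2.1) with $c=1/(Mh(x))$ and limits $P^\pm$.

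Uniqueness of $h(x)$ gives $h\circ X_i=h$, and so $X_i\circ X_m=X_{i+m}$. Thus each $X_i$ is a homeomorphism of $\mathbb R$ that commutes with $x\mapsto x+1$. In particular it is increasing.

Take $\tilde x>x$, and write $h=h(x)$ and $\tilde h=h(\tilde x)$. All the differences $\tilde x_i-x_i$ are positive. Let $\bar\Delta$ be their mean. Since $\langle x_{i+q}-x_i\rangle=q/p$ for both orbits,
$$\big\langle f_{\tilde h}(\tilde x_i)-f_h(\tilde x_i)\big\rangle=-\big\langle(f_h-\mathrm{id})(\tilde x_i)-(f_h-\mathrm{id})(x_i)\big\rangle .$$
Lemma 4 now gives, with $C$ independent of $q$,
$$|\tilde h-h|\le C\delta h\,\bar\Delta.\tag{7.1}$$

**Normalisation.** The left side of (2.2) for $\Phi^x$, divided by $p$, is
$$\mathcal N(\theta,x)=\big\langle\Psi(\theta+\tfrac ip)\big(W_{h(x)}(x_i)-\Gamma(\theta+\tfrac ip)\big)\big\rangle .$$
Let $x<\tilde x$ both lie within $\sqrt\delta$ of $\theta$. By Lemma 4 and (7.1),
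$$\mathcal N(\theta,x)=x-\theta+O(\delta),\qquad\partial_\theta\mathcal N=-1+O(\sqrt\delta),$$
$$\mathcal N(\theta,\tilde x)-\mathcal N(\theta,x)=(1+O(\sqrt\delta))\,\bar\Delta .$$
So $\mathcal N(\theta,\cdot)$ has a unique zero $x(\theta,r)=\theta+O(\delta)$ in this range. The zero is continuous in $(\theta,r)$, and $\theta\mapsto x(\theta,r)$ is increasing and onto. For nearby $\theta<\tilde\theta$, the corresponding orbits satisfy
$$\bar\Delta\le2(\tilde\theta-\theta).\tag{7.2}$$
Define $\Phi_M=\Phi^{x(\theta,r)}$ and $c_M=1/\big(Mh(x(\theta,r))\big)$. The identity $\mathcal N(\theta+1/p,X_1(x))=\mathcal N(\theta,x)$ gives (2.3).

**Uniqueness.** Let $(c,\Phi)$ be as in the last assertion of the theorem. Sum (2.1) over $1\le n\le\lfloor M\rfloor$ and divide by $M$. With $Y=\Gamma(\theta+1)-\Gamma(\theta)$ and $s=\delta_1+M^{-1}+|r-\bar r|$, we get
$$c\,(Y+O(s))=c_0Y+O(s).$$
By (3.1), $|Y|\ge1/K$, so $c=c_0+O(s)$. For small $\delta_1,\sigma_1$ and large $M_*$, it follows that $h=1/(cM)\in(0,\sigma]$.

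Theorem 1(a) gives $U_n=W_h(f_h^nx)$ for some $x$. Since $U_p=S^qU_0$ and $W_h$ is injective, $f_h^px=x+q$. Hence $h=h(x)$ and $\Phi=\Phi^x$. ∎

**Comparison with [SH].** Put $Y_n=\Phi[n/M]-\Gamma(\theta+n/M)$, whose norm is $p$-periodic in $n$. The hypothesis of the uniqueness clause in [SH] is
$$\big\langle|Y_n|^2+|M(\beta(E)Y)_n|^2\big\rangle<\delta_2^2,$$
where $\delta_2$ may depend on $q$. Applying $\chi(E)^{-1}$ gives $\langle|M(Y_n-Y_{n-1})|^2\rangle\le C\delta_2^2$. Therefore
$$\max_n|Y_n|^2\le\delta_2^2+\sum_{n=1}^p\big||Y_n|^2-|Y_{n-1}|^2\big|\le Cq\,\delta_2^2 .$$
So that clause follows from ours once $\delta_2\le\delta_1/\sqrt{Cq}$.

## 8. Proof of Theorem 3

We first construct a smooth profile that solves the wave equation up to an exponentially small error.

**Lemma 6.** Let $G$ be real analytic. There is $a>0$ such that, for small $h$ and $|r-\bar r|$, there are $\tilde c\in\mathbb R$ and a profile $\tilde\Phi$ with the following properties. The curve $\tilde\Gamma(y)=\tilde\Phi[y]$ satisfies $\|\tilde\Gamma-\Gamma\|_{C^2}\le\delta^2$. For every $y$, the sequence $U_n=\tilde\Gamma(y+n\tilde ch)$ satisfies
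$$\sup_n|(DU)_n-F(U_n)|\le Ce^{-a/h}.$$

*Proof.* Put $\mathcal F(\Phi;r)=\sum a_m(\Phi(\cdot+m)-\Phi)+G(\Phi;r)$. Consider the translates $\Phi_z=\Phi_0(\cdot+z)$ and $\psi_z=\psi(\cdot+z)$.

The first solves the analytic ODE $c_0\partial_z\Phi_z=\mathcal F(\Phi_z;\bar r)$ in $\Phi_0+H^1$. The second solves the adjoint variational equation in $L^2$. So both extend holomorphically to small complex $z$, and $c_0\Phi_z'=\mathcal F(\Phi_z;\bar r)$ continues to hold there.

Write $\beta(e^{-s})=s(1+m(s))$. The function $m$ is entire, vanishes at $0$, and is bounded on $i\mathbb R$. On a profile moving with real speed $c$, the operator $D$ acts as $c(1+m(ch\partial))\partial$.

Let $\mathcal Q_c$ be the Fourier multiplier with symbol $m(ich\kappa)\,1_{|\kappa|\le\varsigma/h}$, where $\varsigma>0$ is small. It is holomorphic in $c$ near $c_0$, and $\|\mathcal Q_c\|+\|\partial_c\mathcal Q_c\|\le C\varsigma$ on $L^2$, uniformly in $h$. Consider the equations
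$$c(1+\mathcal Q_c)(\Phi_z+Y)'=\mathcal F(\Phi_z+Y;r),\qquad\int\psi_z\cdot Y=0\tag{8.1}$$
for $(c,Y)\in\mathbb C\times H^1(\mathbb R;\mathbb C^d)$.

At $(c_0,0)$ the residual is $O(\varsigma+|r-\bar r|)$. For $(c,Y)$ near $(c_0,0)$ and small $|z|$, $\varsigma$, $|r-\bar r|$, the derivative in $(c,Y)$ is close, uniformly in $h$, to the isomorphism
$$(\dot c,\dot Y)\mapsto\Big(L\dot Y+\dot c\,\Phi_0',\ \int\psi\cdot\dot Y\Big).$$
The contraction principle gives a solution $(c(z),Y_z)$, unique in a fixed small ball. It is holomorphic on a disc $|z|\le z_1$ independent of $h$, $r$ and $\varsigma$. It is real for real $z$, and $\|Y_z\|_{H^1}\le C(\varsigma+|r-\bar r|)$.

The multiplier $\mathcal Q_c$ commutes with translations. By uniqueness, $Y_z=Y_0(\cdot+z)$ for real $z$. Put $\tilde c=c(0)$ and $\tilde\Phi=\Phi_0+Y_0$. Cauchy's estimates give
$$\|Y_0\|_{H^3}\le C(\varsigma+|r-\bar r|),\qquad\|\tilde\Phi^{(n+1)}\|_{L^2}\le Cn!\,z_1^{-n}.$$
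The first bound gives $\|\tilde\Gamma-\Gamma\|_{C^2}\le\delta^2$, once $\varsigma$ is fixed small and $|r-\bar r|$ is small. The second gives $\|e^{z_1|\kappa|/2}\widehat{\tilde\Phi'}\|_{L^2}\le C$.

By (8.1), the defect of $\tilde\Phi$ in the fully discrete wave equation has Fourier transform
$$\tilde c\,m(i\tilde ch\kappa)\,1_{|\kappa|>\varsigma/h}\,\widehat{\tilde\Phi'}(\kappa).$$
The defect therefore has $H^1$ norm at most $Ce^{-z_1\varsigma/(4h)}$. The sampling inequality completes the proof. ∎

**An almost exact conjugacy.** Fix $h$ and $r$, and define $\phi(x)$ near $x$ by
$$\Psi(x)\big(W(x)-\tilde\Gamma(\phi(x))\big)=0 .$$
By the implicit function theorem and Lemma 4, in which now $A=0$,
$$\phi(x+1)=\phi(x)+1,\qquad\phi'=1+O(\delta),\qquad\operatorname{Lip}\phi'\le C/h .$$

Given $x$, apply Lemmas 5 and 3(b) to $U_n=\tilde\Gamma(\phi(x)+n\tilde ch)$. They give $x'$ with $|U_n-W(f^nx')|\le Ce^{-a/h}$ for $n=0,1$. By (3.1) and the definition of $\phi$,
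$$|\phi(f^nx')-\phi(x)-n\tilde ch|\le Ce^{-a/h}\qquad(n=0,1).$$
The case $n=0$ gives $|x'-x|\le Ce^{-a/h}$. The case $n=1$ then shows that
$$g=\phi\circ f-\phi-\tilde ch$$
satisfies $\|g\|_\infty\le Ce^{-a/h}$. Also $\operatorname{Lip}g'\le C/h$. Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\operatorname{Lip}g'$ yields
$$\|g'\|_\infty\le Ce^{-a/(3h)}.$$

**Conclusion.** Take the two periodic orbits of §7 that belong to nearby $\theta<\tilde\theta$, with steps $h$ and $\tilde h$. Use the functions $\phi$ and $g$ constructed for the step $h$. Both orbits satisfy $\langle\phi(x_{i+q})-\phi(x_i)\rangle=q/p$. Subtracting the two identities gives
$$\big\langle\phi(f_{\tilde h}\tilde x_i)-\phi(f_h\tilde x_i)\big\rangle=-\big\langle g(\tilde x_i)-g(x_i)\big\rangle .$$
By Lemma 4(c), the left side has modulus at least $c_0|\tilde h-h|/4$. By (7.2), the right side has modulus at most $Ce^{-a/(3h)}(\tilde\theta-\theta)$.

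Since $c_M=1/(Mh)$ and $h$ is comparable to $1/M$, this proves the Lipschitz bound for $c_M$ locally in $\theta$, and hence globally. Finally, $I_M$ is the range of the $p^{-1}$-periodic function $\theta\mapsto h(x(\theta,r))$. This gives the bound on $|I_M|$. ∎
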